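\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\R^{d}}
\newcommand{\M}[1]{\mathcal{M}^{#1}}
\newcommand{\nm}[2]{\|{#1}\|_{#2}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ul}{u_{\mathrm{lin}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Local well-posedness on modulation spaces]{A short proof of local well-posedness for dispersive equations on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorems of B\'enyi and Okoudjou on the NLS, NLW and NLKG equations with data in the modulation spaces $\M{p,1}_{0,s}$. One kernel bound and one fixed point argument serve all three equations. The proof covers $\frac12\le p\le\infty$. This includes the exponents $\frac{d}{d+1}<p<1$, for which the original argument has a gap.
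\end{abstract}

\maketitle

\section{Introduction and statement of results}

The local theory of a semilinear dispersive equation is easiest in a Banach algebra of functions on which the free evolution is bounded. The modulation spaces of Feichtinger \cite{Fei} supply such algebras, and their elements need not be differentiable or decay at infinity; see \cite{RSW} for a survey. The scale also contains spaces that are only quasi-Banach, and on these the usual method breaks down.

This note treats both kinds of spaces, for the nonlinear Schr\"odinger, wave and Klein-Gordon equations on $\rd$:
\begin{align}
&(NLS) && i\partial_t u+\Delta u+f(u)=0, && u(0)=u_0, \label{nls}\\
&(NLW) && \partial_t^2u-\Delta u+f(u)=0, && (u,\partial_tu)(0)=(u_0,u_1), \label{nlw}\\
&(NLKG) && \partial_t^2u+(I-\Delta)u+f(u)=0, && (u,\partial_tu)(0)=(u_0,u_1). \label{nlkg}
\end{align}
The nonlinearity is any function of the form
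\begin{equation}\label{nonlin}
f(u)=\sum_{n\ge1}\gamma_n|u|^{2n}u,\qquad \sum_{n\geq 1}|\gamma_n|R^n<\infty\ \text{ for all }R>0.
\end{equation}
The main examples are the powers $\lambda|u|^{2n}u$, $n\geq 1$, and the exponentials $\lambda(e^{\rho|u|^2}-1)u$.

We use the description of modulation spaces by frequency-uniform decompositions. Fix a lattice $\Gamma=\beta\Z^d$ and a real, even, smooth function $\varphi$, supported in the unit ball, with $\sum_{k\in\Gamma}\varphi(\xi-k)=1$. Let $\Box_k$ be the Fourier multiplier with symbol $\varphi(\xi-k)$, where $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}\,dx$, and put $\jb{x}=1+|x|$. For $0<p\le\infty$ and $s\ge0$, the space $X_p=\M{p,1}_{0,s}(\rd)$ consists of the tempered distributions $g$ with
$$\nm{g}{X_p}=\sum_{k\in\Gamma}\jb{k}^s\nm{\Box_kg}{L^p}<\infty .$$
It does not depend on the choices made. For $p\geq1$ it is the Banach space usually defined by the short-time Fourier transform, and for $p<1$ it is a quasi-Banach space; see \cite{Fei, Ko}.

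Wang, Zhao and Guo \cite{WZG} solved \eqref{nls} locally in $\M{2,1}_{0,0}$. B\'enyi and Okoudjou \cite[Theorems 1--3]{BO} stated local well-posedness of all three equations in $X_p$ for $\frac{d}{d+1}<p\le\infty$, with power or exponential nonlinearity. (We always refer to the arXiv version of their paper.) Their proof uses multipliers in Wiener amalgam spaces, the unimodular multiplier theorems of \cite{BGOR}, and multilinear pseudodifferential operators. It also uses Minkowski's integral inequality, which fails for $p<1$; see Remark 2. Cordero and Nicola, in the closing remark of their paper \cite{CN} on the wave equation, point out this obstacle and ask what happens for $p<1$. The later accounts \cite{RSW, BR, CHKP, Kl} assume $p\ge1$, and we know of no complete earlier proof for $p<1$.

Our purpose is to prove the full statement by elementary means. Beyond the definition of the spaces, the only result from harmonic analysis that we quote is Nikol'skii's inequality. Throughout, $d\ge1$, $s\ge0$, $\frac12\le p\le\infty$ and $f$ as in \eqref{nonlin} are fixed. As in \cite{BO}, a solution means a solution of Duhamel's integral equation, which is \eqref{duh} below.

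\begin{theorem}\label{t1}
For every $u_0\in X_p$ there are $T^*\in(0,\infty]$ and a solution $u\in C([0,T^*),X_p)$ of \eqref{nls} such that:
\begin{itemize}
\item[(a)] $T^*>T_0$ for some $T_0=T_0(\nm{u_0}{X_p})>0$;
\item[(b)] for each $T<T^*$, $u$ is the only solution in $C([0,T],X_p)$;
\item[(c)] if $T^*<\infty$, then $\limsup_{t\to T^*}\nm{u(t)}{X_p}=\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
For $u_0,u_1\in X_p$, the same conclusions hold for \eqref{nlw} and for \eqref{nlkg}, with $T_0=T_0(\nm{u_0}{X_p},\nm{u_1}{X_p})$.
\end{theorem}

For $p\ge1$ we follow the usual scheme, with two shortcuts. A single integration by parts handles all the propagators. A truncation of $f$ then gives (a), (b) and (c) from one contraction, with no continuation argument. For $p<1$ we do not iterate at all. We take the solution in $X_1$ and show, by the Cauchy-Schwarz inequality, that its nonlinear part already lies in $X_{1/2}$. This step, which rests on Lemma~\ref{key}, is the one we believe to be new.

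\smallskip

\noindent{\bf Remark 1.} Since $\frac{d}{d+1}\ge\frac12$, these theorems contain Theorems 1--3 of \cite{BO}. There the symbol $T^*$ stands both for the guaranteed time $T_0$ and for the maximal time.

\smallskip

\noindent{\bf Remark 2.} For $\frac12\le p<1$, the Schr\"odinger Duhamel operator is unbounded on $C([0,1],X_p)$, so the structure of $f$ has to be used. To see this, take a nonzero Schwartz function $g\ge0$ with $\hat g$ compactly supported, a large $z\in\rd$, and $F(\tau)=e^{i(\tau-1)\Delta}g(\cdot-\tau z)$. By Lemma~\ref{lin}, $F$ is bounded in $X_p$ uniformly in $z$ and $\tau\in[0,1]$. However,
$$\int_0^1e^{i(1-\tau)\Delta}F(\tau)\,d\tau=\int_0^1g(\cdot-\tau z)\,d\tau$$
is $\gtrsim|z|^{-1}$ on a set of measure $\gtrsim|z|$, and its Fourier transform is supported in a fixed ball. Its $X_p$ quasi-norm is therefore $\gtrsim|z|^{1/p-1}$.

\section{Propagator and multilinear estimates}

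The constants implied by $\lesssim$ may depend on $d$, the exponents, the cutoff functions and a given time $T$. Frequency indices run over $\Gamma$, and the spectrum of $h$ is the support of $\hat h$.

Nikol'skii's inequality \cite[\S1.4.1]{Tr} says that if the spectrum of a tempered distribution $h$ lies in a ball of radius $4$, with any center, then
\begin{equation}\label{nik}
\nm{h}{L^q}\lesssim\nm{h}{L^p},\qquad 0<p\le q\le\infty .
\end{equation}
Hence $X_p\hookrightarrow X_q$ for $p\le q$, and for $g\in X_p$ the series $g=\sum_k\Box_kg$ converges absolutely in $L^\infty$. Another standard consequence is that if a Schwartz function $\kappa$ and $h\in L^p$ have spectra in balls of radius $2$, then
\begin{equation}\label{young}
\nm{\kappa*h}{L^p}\lesssim\nm{\kappa}{L^{\min(1,p)}}\nm{h}{L^p}.
\end{equation}
For $p\ge1$ this is Young's inequality. For $p<1$, apply \eqref{nik} with $q=1$ to $y\mapsto\kappa(y)h(x-y)$ to get $|\kappa*h|^p\lesssim|\kappa|^p*|h|^p$, and integrate.

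We write $w(x)=\jb{x}^{-d-1}$. Then $w\in L^1$, $w\le1$, and
\begin{equation}\label{slow}
w(x)\le\jb{x-y}^{d+1}w(y).
\end{equation}
Any sum or integral of translates of $w$ with nonnegative coefficients also satisfies \eqref{slow}.

Let $\Omega=(\mu-\Delta)^{1/2}$, with $\mu=0$ for \eqref{nlw} and $\mu=1$ for \eqref{nlkg}. We set
$$c=2\ \text{ for \eqref{nls}},\qquad c=0\ \text{ for \eqref{nlw} and \eqref{nlkg}}.$$
The first lemma combines the removal of a linear phase, as in \cite{BGOR}, with the smoothness of the wave symbols, as in \cite{CN}.

\begin{lemma}\label{lin}
Let $P(t)$ be $e^{it\Delta}$, $\cos t\Omega$ or $\Omega^{-1}\sin t\Omega$, with the corresponding $c$. For $|t|\le T$, $k\in\Gamma$ and $g\in L^\infty$,
\begin{equation}\label{point}
|\Box_kP(t)g(x+ctk)|\lesssim\min\big\{(w^2*|g|)(x),\ (w^2*|\Box_kg|)(x)\big\}.
\end{equation}
If $g\in X_p$, then $\nm{P(t)g}{X_p}\lesssim\nm{g}{X_p}$, and $t\mapsto P(t)g$ is continuous in $X_p$.
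\end{lemma}

\begin{proof}
Let $\sigma_t$ be the symbol of $P(t)$. Each $\eta$-derivative of $e^{ictk\cdot\eta}\sigma_t(k+\eta)$ is bounded on $|\eta|\le2$, uniformly in $k$ and $|t|\le T$. Indeed, for $e^{it\Delta}$ this function is $e^{-it|k|^2}e^{-it|\eta|^2}$. The symbol $\cos(t\sqrt{\mu+|\xi|^2})$ is smooth in $(t,\xi)$, being an entire function of $t^2(\mu+|\xi|^2)$, and on $|\xi|\ge1$ each derivative of positive order of $\sqrt{\mu+|\xi|^2}$ is bounded. The third symbol is the integral in $t$ of the second.

Let $\psi$ be smooth and supported in $|\eta|\le2$, and define $\kappa_{k,t}$ by $\hat\kappa_{k,t}(\xi)=\sigma_t(\xi)\psi(\xi-k)$. Integration by parts gives
$$|\kappa_{k,t}(x+ctk)|=\frac1{(2\pi)^d}\Big|\int e^{ix\cdot\eta}\,e^{ictk\cdot\eta}\sigma_t(k+\eta)\psi(\eta)\,d\eta\Big|\lesssim w(x)^2 .$$
If $\psi=\varphi$, then $\Box_kP(t)g=\kappa_{k,t}*g$. If $\psi=1$ on the unit ball, then $\Box_kP(t)g=\kappa_{k,t}*\Box_kg$. This proves \eqref{point}.

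Keep the second choice of $\psi$. Since $w^2\in L^{\min(1,p)}$, \eqref{young} gives the bound in $X_p$. It also gives
$$\nm{P(t)g-P(t')g}{X_p}\lesssim\sum_k\nm{\kappa_{k,t}-\kappa_{k,t'}}{L^{\min(1,p)}}\,\jb{k}^s\nm{\Box_kg}{L^p}.$$
The first factor is bounded uniformly in $k$. For fixed $k$ it tends to $0$ as $t'\to t$, because $\kappa_{k,t}(x)$ is continuous in $t$ and dominated by $C_kw(x)^2$. So the sum tends to $0$.
\end{proof}

The next lemma is Feichtinger's algebra property \cite{Fei}. The proof is the one in \cite{WZG}; see also \cite{CHKP, Kl}.

\begin{lemma}\label{alg}
Let $p\ge1$. Then $\nm{gh}{X_p}\le C\nm{g}{X_p}\nm{h}{X_p}$, and $f:X_p\to X_p$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
We have $\Box_k(\Box_jg\,\Box_lh)=0$ unless $|k-j-l|\le3$. For given $j,l$ this leaves $O(1)$ values of $k$, and they satisfy $\jb{k}\le4\jb{j}\jb{l}$. The $\Box_k$ are uniformly bounded on $L^p$, so by \eqref{nik},
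$$\nm{gh}{X_p}\lesssim\sum_{j,l}\jb{j}^s\nm{\Box_jg}{L^p}\,\jb{l}^s\nm{\Box_lh}{L^\infty}\lesssim\nm{g}{X_p}\nm{h}{X_p}.$$
Complex conjugation preserves the norm. Hence the series \eqref{nonlin} converges in $X_p$, and on the ball of radius $R$ its sum has Lipschitz constant at most $\sum_n(2n+1)|\gamma_n|(CR)^{2n}$.
\end{proof}

The last lemma is needed only for $p<1$. In its application, $a_l$ will be an envelope for the part of the solution with frequency $l$, which travels with velocity $cl$. For odd $m$ and $\bk=(k_1,\dots,k_m)\in\Gamma^m$, we write
$$\bk\sim k\quad\text{if}\quad |k-(k_1-k_2+k_3-\dots+k_m)|\le m+1 .$$

\begin{lemma}\label{key}
Let $a_l=w*b_l$, where $b_l\ge0$ and $0<B:=\sum_l\nm{b_l}{L^1}<\infty$. For odd $m\ge3$, put
\begin{align*}
G_{k,m}(x)&=\sum_{\bk\sim k}\int_0^T\prod_{j=1}^m a_{k_j}\big(x+c\tau(k-k_j)\big)\,d\tau,\\
W_k(x)&=\sum_l\int_0^{T+1}a_l\big(x+c\tau(k-l)\big)\,d\tau .
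\end{align*}
Then, with a constant independent of $m$,
$$\sum_k\int_{\rd}\frac{G_{k,m}}{W_k}\,dx\lesssim m^{d+2}B^{m-1}.$$
\end{lemma}

\begin{proof}
Substitute $y=x+c\tau k$ and write $r_l=a_l(y-c\tau l)$, so that $\sum_lr_l\le B$. The left side becomes $\int_0^T\!\int Q\,dy\,d\tau$, where
$$Q=\sum_k\sum_{\bk\sim k}\frac{r_{k_1}\cdots r_{k_m}}{W_k(y-c\tau k)} .$$
Terms with zero numerator are omitted from now on.

Let $\bk\sim k$ and $L=\max_j|k_j-k_1|$. The signs of $k_2,\dots,k_m$ in the definition of $\sim$ add up to zero, so $|k-k_1|\le m+1+(m-1)L$. Thus $|l-k_1|\le L$ implies $c|k-l|\le\Lambda:=3m\jb{cL}$. In the definition of $W_k$, keep only these $l$ and only the times in $[\tau,\tau+1/\Lambda]$. By \eqref{slow},
\begin{align*}
W_k(y-c\tau k)&\ge\sum_{|l-k_1|\le L}\int_0^{1/\Lambda}a_l\big(y-c\tau l+c\theta(k-l)\big)\,d\theta\\
&\ge\frac{1}{2^{d+1}\Lambda}\sum_{|l-k_1|\le L}r_l .
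\end{align*}
Each $\bk$ is related to $O(m^d)$ points $k$. Therefore
$$Q\lesssim m^{d+1}\sum_{\bk\in\Gamma^m}\jb{cL}\,\frac{r_{k_1}\cdots r_{k_m}}{\sum_{|l-k_1|\le L}r_l}.$$
The summand is symmetric in $k_2,\dots,k_m$, so at the cost of a factor $m$ we may keep only the tuples with $L=|k_2-k_1|$. Fix $k_1$ and $k_2$. Then $k_3$ ranges over $|k_3-k_1|\le L$, and the sum in $k_3$ cancels the denominator. Each of the remaining $m-3$ sums is at most $B$. Hence
\begin{equation}\label{pair}
Q\lesssim m^{d+2}B^{m-3}\sum_{k_1,k_2}\jb{c(k_1-k_2)}\,r_{k_1}r_{k_2}.
\end{equation}

It remains to use the familiar fact that two wave packets with relative velocity $z$ overlap for a time $O(1/|z|)$; compare \cite{KRT}. Projecting onto the direction of $z$ shows that $\int_0^Tw(x+\tau z)\,d\tau\le\min(T,2/|z|)$ for every $x$. So, with $z=c(k_1-k_2)$,
$$\int_0^T\!\!\int r_{k_1}r_{k_2}\,dy\,d\tau=\int a_{k_1}(x)\int_0^Ta_{k_2}(x+\tau z)\,d\tau\,dx\lesssim\frac{\nm{b_{k_1}}{L^1}\nm{b_{k_2}}{L^1}}{\jb{z}} .$$
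Integrating \eqref{pair} now gives the lemma.
\end{proof}

\section{Proofs of the main results}

The three Cauchy problems have the common integral form
\begin{equation}\label{duh}
u(t)=\ul(t)+\int_0^tE(t-\tau)f(u(\tau))\,d\tau .
\end{equation}
For \eqref{nls}, $\ul(t)=e^{it\Delta}u_0$ and $E(t)=ie^{it\Delta}$, and we set $u_1=0$. For \eqref{nlw} and \eqref{nlkg},
$$\ul(t)=(\cos t\Omega)u_0+(\Omega^{-1}\sin t\Omega)u_1,\qquad E(t)=-\Omega^{-1}\sin t\Omega .$$
If $u\in C([0,T],X_p)$, then by Lemmas \ref{lin} and \ref{alg} the integrand is continuous in $(t,\tau)$ with values in the Banach space $X_{\max(1,p)}$. The integral is taken in that space.

\subsection{The Banach range: Proof of Theorems \ref{t1} and \ref{t2} for $p\ge1$}

For $R>0$, the radial retraction $g\mapsto\min(1,R/\nm{g}{X_p})\,g$ onto the ball of radius $R$ is $2$-Lipschitz, as it is in every normed space. Let $f_R$ be this retraction followed by $f$. By Lemma~\ref{alg}, there is $K=K(R)>0$ such that $f_R$ is bounded by $K$ and $K$-Lipschitz on all of $X_p$.

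Fix any $T>0$, and let $C_T$ bound the operator norms in Lemma~\ref{lin}. The map
$$\mathcal Ju(t)=\ul(t)+\int_0^tE(t-\tau)f_R(u(\tau))\,d\tau$$
sends $C([0,T],X_p)$ to itself. Give this space Bielecki's norm $\sup_te^{-\nu t}\nm{u(t)}{X_p}$ \cite{Bi}, with $\nu=2C_TK$. Then $\mathcal J$ has Lipschitz constant at most $C_TK\int_0^\infty e^{-\nu\tau}d\tau=\frac12$, so it has exactly one fixed point. As $T$ is arbitrary, these fixed points define a function $u^R\in C([0,\infty),X_p)$.

Since $f_R=f$ on the ball of radius $R$, \emph{a function $u\in C([0,T],X_p)$ with $\sup_t\nm{u(t)}{X_p}\le R$ solves \eqref{duh} if and only if $u=u^R$ on $[0,T]$.} Taking $R$ large shows that two solutions on $[0,T]$ coincide, which is (b).

Next, suppose $\nm{u_0}{X_p}+\nm{u_1}{X_p}\le\delta$, and take $R=C_1\delta+1$. For $t\le T_0:=(1+C_1K)^{-1}$ we have
$$\nm{u^R(t)}{X_p}\le C_1\delta+tC_1K\le R .$$
So there is a solution on $[0,T_0]$, and $T_0$ depends on the data only through $\delta$.

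Let $T^*$ be the supremum of the times $T$ for which a solution exists on $[0,T]$. By uniqueness, these solutions form one solution $u$ on $[0,T^*)$. Suppose that $T^*<\infty$ and $\sup_{t<T^*}\nm{u(t)}{X_p}<R$ for some $R$. Then $u=u^R$ on $[0,T^*)$. By continuity, $u^R$ stays in the ball of radius $R$ for some time after $T^*$, and so solves \eqref{duh} there. This contradiction proves (c). Since $u$ is bounded on $[0,T_0]$, it also gives $T^*>T_0$, which is (a). \qed

\subsection{The quasi-Banach range: Proof of Theorems \ref{t1} and \ref{t2} for $\frac12\le p<1$}

The data belong to $X_1$. Let $u\in C([0,T^*),X_1)$ be the solution just constructed. Since $\nm{\cdot}{X_1}\lesssim\nm{\cdot}{X_p}$, properties (a), (b) and (c) pass from $X_1$ to $X_p$ once we know that $u\in C([0,T^*),X_p)$. By Lemma~\ref{lin}, $\ul$ is continuous in $X_p$. It is therefore enough to prove that
\begin{equation}\label{gain}
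v:=u-\ul\in C([0,T],X_{1/2})\qquad\text{for every }T<T^* .
\end{equation}

We first bound each $\Box_ku$ by a moving envelope. With $C$ the constant in \eqref{point}, put
$$b_k(x)=C\jb{k}^s\Big(|\Box_ku_0(x)|+|\Box_ku_1(x)|+\int_0^T\big|\Box_kf(u(\tau))(x+c\tau k)\big|\,d\tau\Big)$$
and $a_k=w*b_k$. The sum $B=\sum_k\nm{b_k}{L^1}$ is finite, because $f(u)\in C([0,T],X_1)$. Apply the second bound in \eqref{point} to each term of \eqref{duh}, writing $x+ctk=(x+c\tau k)+c(t-\tau)k$ under the integral. Since $w^2\le w$, we obtain
\begin{equation}\label{env}
\jb{k}^s|\Box_ku(t)(x+ctk)|\le a_k(x),\qquad 0\le t\le T .
\end{equation}
If $B=0$, then $u=v=0$. So we may assume $B>0$ and use the notation of Lemma~\ref{key}.

Next we insert these envelopes into the nonlinearity. For $m=2n+1$,
$$|u|^{2n}u=\sum_{\bk\in\Gamma^m}\Box_{k_1}u\;\overline{\Box_{k_2}u}\;\Box_{k_3}u\cdots\Box_{k_m}u ,$$
and the resulting series for $f(u)$ converges absolutely in $L^\infty$. The operator $\Box_k$ annihilates the term indexed by $\bk$ unless $\bk\sim k$, and in that case $\jb{k}\le(m+2)\prod_j\jb{k_j}$. Apply the first bound in \eqref{point} to each remaining term, and then \eqref{env} to each of its factors. This gives, uniformly in $k$ and $t\in[0,T]$,
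\begin{equation}\label{major}
\jb{k}^s|\Box_kv(t)(x+ctk)|\lesssim H_k(x):=\sum_{n\geq1}|\gamma_n|\,n^s\,(w^2*G_{k,2n+1})(x).
\end{equation}

By the Cauchy-Schwarz inequality,
$$\nm{H_k}{L^{1/2}}=\Big(\int H_k^{1/2}\Big)^2\le\int W_k\cdot\int\frac{H_k}{W_k},$$
and $\int W_k=(T+1)\nm{w}{L^1}B$ for every $k$. Since $W_k$ satisfies \eqref{slow}, we have
$$\frac{w(x-y)^2}{W_k(x)}\le\frac{w(x-y)}{W_k(y)},\qquad\text{and so}\qquad\int\frac{w^2*G_{k,m}}{W_k}\le\nm{w}{L^1}\int\frac{G_{k,m}}{W_k}.$$
Lemma~\ref{key} and \eqref{nonlin} now give
\begin{equation}\label{sum}
\sum_k\nm{H_k}{L^{1/2}}\lesssim\sum_{n\ge1}|\gamma_n|\,n^{s+d+2}B^{2n+1}<\infty .
\end{equation}
By \eqref{major}, $v(t)\in X_{1/2}$ for all $t\in[0,T]$.

Finally we check continuity. For fixed $k$ and $x$, the value $\Box_kv(t)(x)$ is continuous in $t$, since $v\in C([0,T],X_1)$. By \eqref{major} and the square of \eqref{slow}, it is dominated by a constant times $\jb{cTk}^{2d+2}H_k(x)$. Dominated convergence shows that
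$$\jb{k}^s\nm{\Box_kv(t)-\Box_kv(t')}{L^{1/2}}\to0\qquad\text{as }t'\to t .$$
By \eqref{major} these quantities are $\lesssim\nm{H_k}{L^{1/2}}$, so by \eqref{sum} their sum over $k$ tends to $0$ as well. This proves \eqref{gain}, and with it both theorems. \qed

\begin{thebibliography}{99}

\bibitem{BGOR} \'A.~B\'enyi, K.~Gr\"ochenig, K.~A.~Okoudjou and L.~G.~Rogers, \emph{Unimodular Fourier multipliers for modulation spaces}, J. Funct. Anal. \textbf{246} (2007), 366--384.

\bibitem{BO} \'A.~B\'enyi and K.~A.~Okoudjou, \emph{Local well-posedness of nonlinear dispersive equations on modulation spaces}, arXiv:0704.0833 (2007). Journal version: Bull. London Math. Soc. \textbf{41} (2009), 549--558.

\bibitem{BR} D.~G.~Bhimani and P.~K.~Ratnakumar, \emph{Functions operating on modulation spaces and nonlinear dispersive equations}, arXiv:1412.0362.

\bibitem{Bi} A.~Bielecki, \emph{Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

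\bibitem{CHKP} L.~Chaichenets, D.~Hundertmark, P.~Kunstmann and N.~Pattakos, \emph{Local well-posedness for the nonlinear Schr\"odinger equation in the intersection of modulation spaces $M^s_{p,q}(\R^d)\cap M_{\infty,1}(\R^d)$}, arXiv:1610.08298.

\bibitem{CN} E.~Cordero and F.~Nicola, \emph{Remarks on Fourier multipliers and applications to the wave equation}, arXiv:0802.2801.

\bibitem{Fei} H.~G.~Feichtinger, \emph{Modulation spaces on locally compact Abelian groups}, Technical report, University of Vienna, 1983.

\bibitem{KRT} S.~Klainerman, I.~Rodnianski and T.~Tao, \emph{A physical space approach to wave equation bilinear estimates}, arXiv:math/0106091.

\bibitem{Kl} F.~Klaus, \emph{Wellposedness of NLS in modulation spaces}, arXiv:2204.04957.

\bibitem{Ko} M.~Kobayashi, \emph{Modulation spaces $M^{p,q}$ for $0<p,q\le\infty$}, J. Funct. Spaces Appl. \textbf{4} (2006), 329--341.

\bibitem{RSW} M.~Ruzhansky, M.~Sugimoto and B.~Wang, \emph{Modulation spaces and nonlinear evolution equations}, arXiv:1203.4651.

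\bibitem{Tr} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{WZG} B.~Wang, L.~Zhao and B.~Guo, \emph{Isometric decomposition operators, function spaces $E^\lambda_{p,q}$ and applications to nonlinear evolution equations}, J. Funct. Anal. \textbf{233} (2006), 1--39.

\end{thebibliography}

\end{document}
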